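\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathrm E}
\newcommand{\Ez}{\mathrm E^0_z}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\detp}{{\det}_+}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A total-variation central limit theorem for Fr\'echet sample means
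on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on a complete Riemannian manifold, with a
continuous, compactly supported density and a unique, nondegenerate Fr\'echet
mean. Groisser, Jung and Schwartzman showed that the Fr\'echet mean of $N$
independent observations almost surely avoids any given set of volume zero.
We find the asymptotic probability that it lies in an \emph{arbitrary} Borel
set: the rescaled sample mean converges to a Gaussian in total variation. If the
density is Lipschitz, the error is $O(N^{-1/2}(\log N)^{3/2})$, which is optimal
up to the logarithm. Nothing is assumed about the cut locus, and the density may
be positive on it. In that case the empirical Fr\'echet function can have
several local minima near the mean however large $N$ is, and a companion theorem
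gives the limit of their expected number. The core of the paper is an exact
formula for the probability that a quadratic function, creased along Poisson
hyperplanes, stays above its tangent plane. We end with an application to partial
scaling-rotation means.
\end{abstract}

\noindent\emph{MSC2020:} Primary 62R30, 60F05; secondary 60D05, 53C22.

\section{Introduction}

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold of dimension
$n$, with distance $d$, and put $\varphi(z,x)=\frac12d(z,x)^2$. Let
$X,X_1,X_2,\dots$ be i.i.d.\ with law $\mu=f\,d\vol$, where $f$ is continuous and
compactly supported. The population and empirical \emph{Fr\'echet functions} are
\[
F(z)=\E\,\varphi(z,X),\qquad F_N(z)=\frac1N\sum_{i=1}^N\varphi(z,X_i).
\]
Their minimizers are the \emph{Fr\'echet means} and the \emph{Fr\'echet sample
means}. Let $Z_N$ be any measurable choice of sample mean. The function $F$ is
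$C^2$ (Proposition \ref{prop:F}), and we make the usual assumption:
\begin{equation}\label{eq:assume}
\text{$F$ has a unique minimizer $p$, and $H:=\Hess F(p)$ is positive definite.}
\end{equation}

Groisser, Jung and Schwartzman \cite{GJS} proved that $\Pr\{Z_N\in A\}=0$
whenever $A$ has volume zero. Their theorem gives no estimate when the volume of
$A$ is small but positive. Central limit theorems do give estimates, but only
for sets that are regular at the scale $N^{-1/2}$. Our main result covers all
sets at once. Write
\[
U_N=\sqrt N\,\log_pZ_N,\qquad \Sigma=\Cov(\log_pX),\qquad V=H^{-1}\Sigma H^{-1},
\]
and let $\gamma_V$ denote both the centered Gaussian law with covariance $V$ and
its density.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assume}, and let
$\Delta_N=\sup_A|\Pr\{U_N\in A\}-\gamma_V(A)|$, the supremum being over all Borel
sets $A\subset T_pM$.
\begin{itemize}
\item[(a)] $\Delta_N\to0$.
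\item[(b)] If $f$ is Lipschitz, then for $N\ge2$
\[
\Delta_N\le C\,\frac{(\log N)^{3/2}}{\sqrt N}.
\]
Moreover, for every $b>0$ the density $g_N$ of $U_N$ satisfies
\begin{equation}\label{eq:pointwise}
g_N(u)\le\Big(1+C_b\frac{(\log N)^{3/2}}{\sqrt N}\Big)\gamma_V(u)
\qquad\text{for a.e.\ }|u|\le b\sqrt{\log N}.
\end{equation}
\end{itemize}
\end{theorem}

In particular the theorem holds on every closed manifold, with no restriction on
the support of $\mu$. For $M=\R^n$, part (a) is a case of Prokhorov's theorem
\cite{Pr}. The power $N^{-1/2}$ cannot be improved even for $M=\R$ \cite{SM}.

Weak convergence of $U_N$ goes back to Bhattacharya and Patrangenaru \cite{BP}.
For a long time the cut locus of $p$ had to be kept away from the support of
$\mu$, or to have very little mass near it \cite{BL,EGHT}. Hotz and Huckemann
\cite{HH} removed this restriction on the circle. Hotz, Le and Wood \cite{HLW}
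removed it on compact manifolds under two further geometric hypotheses. Both
papers found that the cut locus contributes an extra term to $H$. Recently
Nakabayashi \cite{Nak} obtained a weak limit theorem for $\nabla F(Z_N)$ that
needs only H\"older continuity of $\nabla F$. None of these results gives a rate
or convergence in total variation.

The known routes to such refinements break down at the cut locus, where
$\varphi(\cdot,x)$ has a concave crease. Berry--Esseen bounds of order $N^{-1/2}$
obtained by linearizing an $M$-estimator \cite{SZ} use smooth losses. With a
creased loss one expects a linearization error of order $N^{-1/4}$, as for
quantiles. The closest analogue of Theorem \ref{thm:main} that we know in the
literature is Portnoy's density approximation for regression quantiles
\cite{Po}, which has the same error term but concerns a convex problem. For
nonconvex problems the standard device is to replace the density of the estimator
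by the intensity of the local minima, or of the roots of the estimating equation
\cite{Sk,AFR}. Our second theorem shows that here this replacement is wrong by a
constant factor.

To state it, let $A(z,x)$ be the Hessian of $\varphi(\cdot,x)$ at $z$, for
$x\notin\Cut(z)$, and put $H_0(z)=\E\,A(z,X)$. Let $\cR_z$ be the \emph{regular
cut locus}: the set of points joined to $z$ by exactly two minimal geodesics,
along neither of which they are conjugate to $z$.

\begin{theorem}\label{thm:count}
Assume \eqref{eq:assume}. For every sufficiently small $r_0>0$,
\[
\lim_{N\to\infty}\E\,\#\{\text{local minima of $F_N$ in }B_{r_0}(p)\}
=\frac{\det H_0(p)}{\det H}.
\]
The limit exceeds $1$ if and only if $f$ is positive somewhere on $\cR_p$.
\end{theorem}

On the unit circle, for example, the limit is $1/(1-2\pi f(-p))$.

To prove Theorem \ref{thm:main} we must therefore find the probability that a
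given local minimum is the global one. This is decided at distances of order
$1/N$, where $F_N$ looks like a quadratic function creased by the few observations
lying near the cut locus. For that limiting object there is an exact answer.

\begin{theorem}\label{thm:core}
Let $\nu$ be a finite measure on a bounded subset of $\R^n\setminus\{0\}$,
invariant under $a\mapsto-a$. Let $G_0$ be a symmetric matrix such that
$G=G_0-\frac12\int a\otimes a\,d\nu$ is positive definite. Let $\{(a_k,s_k)\}$ be
a Poisson process on $\R^n\times(0,\infty)$ with intensity $\nu\otimes ds$, and put
\[
W(u)=\tfrac12G_0[u,u]-\sum_k\big(\la a_k,u\ra-s_k\big)_+ .
\]
Then
\[
\Pr\{W\ge0\text{ on }\R^n\}=\frac{\det G}{\det G_0}.
\]
\end{theorem}

This is a multidimensional relative of the ballot theorems of Tak\'acs \cite{Ta}.
Its proof measures the gradient image of a contact set, as in the
Alexandrov--Bakelman--Pucci method.

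Our strategy is to bound the density of $Z_N$ from above only. A sharp upper bound
suffices, because both laws have total mass one. It also lets us discard any
concavity of $\varphi$ that is hard to describe, provided that its total amount is
small. This is why no structural hypothesis on the cut locus is needed. In Section
\ref{sec:geom} we construct the required upper bounds for $\varphi$. In Section
\ref{sec:pre} we compute the intensity of local minima on the manifold of
pre-barycenters introduced in \cite{GJS}. Section \ref{sec:poisson} proves Theorem
\ref{thm:core}, and Section \ref{sec:iid} combines these ingredients to prove
Theorems \ref{thm:main} and \ref{thm:count}. Section \ref{sec:psr} treats
equivariant and partial scaling-rotation means. Two auxiliary results are proved
in Appendix \ref{sec:app}.

A few conventions hold throughout. In all estimates, $z$ and $x$ range over fixed
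compact sets, the second containing a neighborhood of the support of $f$. The
constants $c,C>0$ may depend on these sets, on $M$ and on $f$, but not on $z$, $x$
or $N$. Tangent spaces near $p$ are identified with $T_pM$ by radial parallel
transport, and symmetric forms are identified with matrices in orthonormal bases.
We write $\cH^{n-1}$ for Hausdorff measure and $\omega$ for the modulus of
continuity of $f$. Finally, $\detp B$ means $\det B$ if $B$ is positive definite,
and $0$ otherwise.

\section{The squared distance near the cut locus}\label{sec:geom}

Fix $z$. For a unit vector $\theta\in T_zM$ let $\tau=\tau(\theta)$ be the cut
time. Almost every $x$ is uniquely of the form $\exp_z(t\theta)$ with $0<t<\tau$.
In these coordinates the volume is $j(t,\theta)\,dt\,d\theta$, where
$j=t^{n-1}J(t\theta)$ and $J$ is the Jacobian of $\exp_z$. For $x\notin\Cut(z)$
and $w\in T_zM$ put
\[
\psi_x(w)=\varphi(\exp_zw,x)-\varphi(z,x)+\la\log_zx,w\ra .
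\]
We need two upper bounds for $\psi_x$. The first is quadratic.

\begin{lemma}\label{lem:smooth}
\begin{itemize}
\item[(a)] If $\exp_zv=x$ and $|v|=d(z,x)$, then
$\varphi(\exp_zw,x)\le\varphi(z,x)-\la v,w\ra+C|w|^2$ for $|w|\le c$. In
particular $A(z,x)\le CI$, and the functions $\varphi(\cdot,x)$ are uniformly
semiconcave.
\item[(b)] There is a measurable function $T=T(x)\ge1$ with $\|A(z,x)\|\le CT$ and
$\mu\{T>s\}\le Cs^{-2}$ for all $s>0$.
\item[(c)] Let $0<\delta\le\frac12$ and $T_\delta=\min(T,1/\delta)$. There are
symmetric forms $B(x)$ with $\|B\|\le CT_\delta$ and
$\|B-A\|\le C\min(T,\delta T^2)$, such that
\[
\psi_x(w)\le\tfrac12B(x)[w,w]+CT_\delta^3|w|^3\qquad(|w|\le c\delta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=\exp_z(v/2)$. The pairs $(z,m)$ and $(m,x)$ range over a compact set
disjoint from the cut locus in $M\times M$. Near that set $\varphi$ is smooth, and
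its mixed Hessian has bounded inverse. Hence
\[
\Phi(w,\eta)=2\varphi(\exp_zw,\exp_m\eta)+2\varphi(\exp_m\eta,x)
\]
is smooth, with uniform bounds, for $|w|,|\eta|\le c$. By the triangle inequality
$\Phi(w,\eta)\ge\varphi(\exp_zw,x)$, with equality at $(0,0)$. At that point
$\partial_w\Phi=-v$ and $\partial_\eta\Phi=0$. Taking $\eta=0$ proves (a).

Now let $x=\exp_z(t\theta)$ with $t<\tau$. Write $P=\partial_w^2\Phi$,
$Q=\partial_\eta\partial_w\Phi$ and $K=\partial_\eta^2\Phi\ge0$ at $(0,0)$. Let
$Q'$ be the mixed Hessian of $\Phi$ in $\eta$ and $x$. Differentiating the identity
$\partial_\eta\Phi=0$ with respect to $v$ gives $K\,dm+Q'\,dx=0$. Both $Q'$ and
$dm/dv$ are bounded and have bounded inverses, so $\det K$ is comparable to
$J(v)$. Thus $K>0$, and $T:=1+\|K^{-1}\|$ satisfies $J(v)\le C/T$. Minimizing over
$\eta$ gives
\[
A=P-Q^\top K^{-1}Q,\qquad
\Hess_x\varphi(z,\cdot)=O(1)-Q'^\top K^{-1}Q'.
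\]
In particular $\|A\|\le CT$. Put $\ell=\min(\tau-t,c)$ and
$x'=\exp_z((t+\ell)\theta)$. The function $d(z,\cdot)+d(\cdot,x')$ has a minimum at
$x$, so $\Hess_x\varphi(z,\cdot)\ge-C/\ell$. Therefore $T\le C/\ell$. For large
$s$, the set $\{T>s\}$ thus meets each ray within a segment of length $C/s$, and
$J\le C/s$ on this set. This proves (b).

For (c), put $B=P-Q^\top(K+\delta)^{-1}Q$ and apply Taylor's formula to $\Phi$ with
$\eta=-(K+\delta)^{-1}Qw$. Here $|\eta|\le CT_\delta|w|$, and the quadratic part
equals $\frac12B[w,w]-\frac\delta2|\eta|^2$. The bound on $B-A$ follows by
diagonalizing $K$.
\end{proof}

Integrating the tail bound in (b), we obtain
\begin{equation}\label{eq:moments}
\E\,T_\delta^2\le C\log\tfrac1\delta,\qquad
\E\,T_\delta^3\le C/\delta,\qquad
\|\E B(X)-H_0(z)\|\le C\delta\log\tfrac1\delta .
\end{equation}

The second bound detects the crease. Near a point of $\cR_z$, and for base points
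near $z$, the function $\varphi$ is the minimum of two smooth branches whose
$x$-gradients differ. So $\cR_z$ is a smooth hypersurface and
$\Cut(z)\setminus\cR_z$ is closed. We use one known fact about the cut locus
(see \cite{IT,MM} and \cite[Lemma 1]{HLW}):
\begin{equation}\label{eq:null}
\cH^{n-1}(\Cut(z)\setminus\cR_z)=0.
\end{equation}

Let $\Theta$ be the set of unit vectors $\theta$ whose cut point
$x_*=\exp_z(\tau\theta)$ lies in $\cR_z$ and satisfies $f(x_*)>0$. On $\Theta$ we
have $c\le\tau\le C$. For $\theta\in\Theta$ let $\theta'$ be the initial direction
of the other minimal geodesic to $x_*$, and let $e,e'$ be the unit velocities of
the two geodesics at $x_*$. Put
\[
\alpha=|e-e'|,\qquad a=\tau(\theta'-\theta).
\]
The geodesic flow is locally bi-Lipschitz, so $c\alpha\le|a|\le C\alpha$.

\begin{lemma}\label{lem:crease}
Let $\theta\in\Theta$, $0<r\le c$, $x=\exp_z((\tau-r)\theta)$ and
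$s=\frac12\tau\alpha^2r$. Then
\[
\psi_x(w)\le C|w|^2-\big(\la a,w\ra-s\big)_+\qquad(|w|\le c).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:smooth}(a) we may assume $\la a,w\ra>s$, which forces
$\alpha r\le C|w|$. Let $y=\exp_z(\tau\theta'/2)$ and
$h(r)=d(y,\exp_z((\tau-r)\theta))$. Then $h(0)=\tau/2$ and
$1+h'(0)=1-\la e,e'\ra=\alpha^2/2$. The Hessian of $d(y,\cdot)$ is bounded near
$x_*$ and annihilates the gradient, so $|h''|\le C(1-h'^2)\le2C(1+h')$. By
Gronwall's inequality, $|h''|\le C\alpha^2$. With $t=\tau-r$ we get
\[
d(\exp_zw,x)\le d(\exp_zw,y)+h(r)
\le t-\la\theta',w\ra+\tfrac12\alpha^2r+C(|w|^2+\alpha^2r^2).
\]
Since $|d(\exp_zw,x)-t|\le|w|$, squaring gives
$\psi_x(w)\le-\frac t\tau(\la a,w\ra-s)+C|w|^2$. Replacing $t/\tau$ by $1$ costs at
most $Cr\alpha|w|\le C|w|^2$.
\end{proof}

Define the \emph{crease measure} on $\Theta$ by
\[
\nu_z(d\theta)=\frac{2f(x_*)\,j(\tau,\theta)}{\tau\alpha^2}\,d\theta .
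\]
The unit normal of $\cR_z$ is $(e-e')/\alpha$, and its inner product with $e$ is
$\alpha/2$. Hence $j(\tau,\theta)\,d\theta=\frac\alpha2\,d\cH^{n-1}$ under the
two-to-one map $\theta\mapsto x_*$. On each of the two sheets, therefore,
$\nu_z=f\,d\cH^{n-1}/(\tau\alpha)$. It follows that
\begin{equation}\label{eq:sym}
\text{$\theta\mapsto\theta'$ preserves $\nu_z$, $x_*$ and $\alpha$, and sends $a$
to $-a$.}
\end{equation}
Since $\exp_z(\tau\theta)=\exp_z(\tau\theta')$, Taylor's formula shows that
$d\exp_z$ at $\tau\theta$ has a singular value at most $C|a|$. Thus
\begin{equation}\label{eq:small}
j(\tau,\theta)\le C\alpha,\qquad
\int_{\{\alpha<\delta\}}|a|^2\,d\nu_z\le C\delta,\qquad
\int_\Theta|a|^2\,d\nu_z\le C .
\end{equation}

The next proposition says that these two bounds account for all of the concavity of
$F$. Formula \eqref{eq:hess} is due to Hotz, Le and Wood \cite{HLW}, under their
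additional hypotheses. For a proof of the form needed here, see Appendix
\ref{sec:app}.

\begin{proposition}\label{prop:F}
The function $F$ is $C^2$, with $\nabla F(z)=-\E\log_zX$ and
\begin{equation}\label{eq:hess}
\Hess F(z)=H_0(z)-\frac12\int_\Theta a\otimes a\,d\nu_z .
\end{equation}
The covariance $\Sigma(z)=\Cov(\log_zX)$ is locally Lipschitz in $z$. If $f$ is
Lipschitz, then $\Hess F$ is locally Lipschitz.
\end{proposition}

\section{Pre-barycenters and the intensity of local minima}\label{sec:pre}

Let $N\ge2$. Following \cite{GJS}, consider the $Nn$-dimensional manifold of
\emph{pre-barycenters}
\[
\mathcal{PB}=\Big\{(z,v_1,\dots,v_N):v_i\in T_zM,\ \sum_iv_i=0\Big\},
\]
with the measure $d\vol(z)\,dv_1\cdots dv_{N-1}$. Let $\Pi:\mathcal{PB}\to M^N$ be
the smooth map with components $x_i=\exp_zv_i$.

The density $q_z$ of $\log_zX$ equals $f(\exp_zv)J(v)$ inside the tangent cut locus
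and vanishes elsewhere. It is uniformly bounded and has uniformly bounded support.
For a function $\Psi$ of the sample, define
\[
\Ez[\Psi]=\int\Psi(\exp_zv_1,\dots,\exp_zv_N)\prod_{i=1}^Nq_z(v_i)\,
dv_1\cdots dv_{N-1},\qquad v_N=-\sum_{i<N}v_i .
\]
This functional is not normalized: $\Ez[1]$ is the density of $\sum_i\log_zX_i$ at
$0$. Write $\bA=\sum_iA(z,x_i)$. The following is a version of Skovgaard's formula
\cite{Sk}.

\begin{lemma}\label{lem:KR}
For every Borel function $\Psi\ge0$ of $z$ and the sample,
\[
\E\sum_{z\text{ a local minimum of }F_N}\Psi=\int_M\Ez[\Psi\,\detp\bA]\,d\vol(z).
\]
In particular, $Z_N$ has a density, and it is bounded a.e.\ by
\[
f_N(z):=\Ez\big[\mathbf 1\{z\text{ minimizes }F_N\}\,\detp\bA\big].
\]
\end{lemma}

\begin{proof}
Let $z$ be a local minimum, and choose minimal vectors $v_i$ with
$\exp_zv_i=X_i$. Lemma \ref{lem:smooth}(a) forces $\sum v_i=0$; compare
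\cite[Section 5]{GJS}. The points of $\mathcal{PB}$ at which some $v_i$ lies on the
tangent cut locus form a null set, and so does their image under $\Pi$. We may
therefore restrict $\Pi$ to the open set on which every $v_i$ lies strictly inside
the tangent cut locus.

There, a variation $(\dot z,\dot v_1,\dots,\dot v_N)$, with covariant derivatives
$\dot v_i$ summing to zero, produces $\dot x_i=d\exp_z(\dot v_i+A(z,x_i)\dot z)$.
The vectors $\dot v_i+A(z,x_i)\dot z$ sum to $\bA\dot z$. So the Jacobian of $\Pi$
is $|\det\bA|\prod_iJ(v_i)$. Where $\det\bA\neq0$, the point $z$ is a local minimum
exactly when $\bA>0$. Now apply the area formula.
\end{proof}

We shall use the classical local limit theorem in the following uniform form (cf.\
\cite{Ri}); the short proof is recalled in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:LLT}
Let $\pi_m$ be the density of the centered sum of $m$ i.i.d.\ vectors in $\R^n$
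with covariance $\Gamma$. Suppose that the vectors, and their density, are bounded
by $C_0$. Then $\pi_m\le Cm^{-n/2}$, and for large $m$
\[
\pi_m(y)=\gamma_{m\Gamma}(y)\big(1+O(m^{-1/2}+|y|^3m^{-2})\big)
\qquad(|y|\le m^{2/3}).
\]
The constants depend only on $n$ and $C_0$.
\end{lemma}

Split the sample into two halves. If an event $\mathcal E$ depends on only one of
them, then integrating out the other half gives
\begin{equation}\label{eq:half}
\Ez[\mathbf 1_{\mathcal E}]\le CN^{-n/2}\Pr(\mathcal E).
\end{equation}

\begin{lemma}\label{lem:tail}
Assume \eqref{eq:assume} and let $r_0$ be small. Then
\[
\Ez[\detp\bA]\le CN^{n/2}e^{-cNd(z,p)^2}\qquad(z\in B_{r_0}(p)),
\]
and $\Pr\{|U_N|>t\}\le Ce^{-ct^2}+Ce^{-cN}$ for all $t>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:smooth}(a), $\detp\bA\le CN^n$. If $\sum v_i=0$, then one of the
two half-sums is at distance at least $\frac12N|\nabla F(z)|\ge cNd(z,p)$ from its
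mean. Hoeffding's inequality and \eqref{eq:half} give the first bound.

All sample means lie in a fixed compact set. On it the functions
$\varphi(\cdot,x)$ are uniformly bounded and Lipschitz, and $F\ge F(p)+c$ outside
$B_{r_0}(p)$. Hoeffding's inequality on a finite net gives
$\Pr\{Z_N\notin B_{r_0}(p)\}\le Ce^{-cN}$. The second bound now follows from the
first and Lemma \ref{lem:KR}.
\end{proof}

\section{Quadratic functions creased along Poisson hyperplanes}\label{sec:poisson}

In this section $\nu$, $G_0$, $G$ and $W$ are as in Theorem \ref{thm:core}.

\begin{lemma}\label{lem:LLN}
For every $\eta>0$ and $L\ge1$,
\[
\Pr\big\{|W(u)-\tfrac12G[u,u]|>\eta|u|^2\text{ for some }|u|\ge L\big\}\le Ce^{-cL}.
\]
The constants depend only on $n$, $\eta$, and upper bounds for $|a|$ and
$\int|a|^2d\nu$.
\end{lemma}

\begin{proof}
The function $S(u)=\sum_k(\la a_k,u\ra-s_k)_+$ is convex. By the symmetry of $\nu$,
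\[
\E S(u)=\tfrac12\int\la a,u\ra_+^2\,d\nu=\tfrac12(G_0-G)[u,u].
\]
For $|u|\le2R$ its terms are at most $CR$ and its variance is at most $CR^3$.
Bernstein's inequality gives $\Pr\{|S(u)-\E S(u)|>\eta'R^2\}\le2e^{-cR}$ for each
fixed small $\eta'>0$.

Apply this at the points of the grid $\eta'R\,\mathbf Z^n$ that lie in $B_{2R}(0)$.
Their number does not depend on $R$. If no deviation occurs at these points, then
$|S-\E S|\le C\eta'R^2$ on $B_R(0)$. Indeed, the upper bound on $S$ holds because
each point is a convex combination of nearby grid points. The lower bound at $u$
then follows by writing a nearby grid point as the midpoint of $u$ and another
point. Choose $\eta'$ small and sum over $R=2L,4L,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
The hyperplanes $\la a_k,u\ra=s_k$ are locally finite. In each cell of their
complement, $\nabla W(y)=G_0y+\text{const}$. For $y$ in such a cell put
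\[
W_y(u)=W(y+u)-W(y)-\la\nabla W(y),u\ra .
\]
Then $W_y$ has the same form as $W$, with each $(a,s)$ replaced by
$\pm(a,s-\la a,y\ra)$, the sign being chosen to make the second entry positive. This
map preserves $\nu\otimes ds$, because $\nu$ is symmetric. So for each fixed $y$,
$W_y$ has the law of $W$. Hence every $y$ belongs to the \emph{contact set}
$\mathcal C=\{y:W_y\ge0\}$ with the same probability $\kappa=\Pr\{W\ge0\}$.

By Lemma \ref{lem:LLN}, almost surely $W(y)=\frac12G[y,y]+o(|y|^2)$ at infinity. So
for each $\xi\in\R^n$ the function $W-\la\xi,\cdot\ra$ has a minimizer $y(\xi)$,
which is locally bounded in $\xi$ and satisfies $y(\xi)=G^{-1}\xi+o(|\xi|)$ at
infinity. It is unique for a.e.\ $\xi$, since the Legendre transform of $W$ is a.e.\
differentiable. It cannot lie on a hyperplane, where $W$ has a concave crease. Thus
the minimizers are exactly the points $y\in\mathcal C$ with $\nabla W(y)=\xi$.
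Changing variables in each cell, we find that almost surely
\[
\det G_0\cdot\vol(\mathcal C\cap B_R(0))=\vol\{\xi:y(\xi)\in B_R(0)\}
=(\det G+o(1))\vol B_R(0)
\]
as $R\to\infty$. Divide by $\vol B_R(0)$ and take expectations. Bounded convergence
gives $\kappa\det G_0=\det G$.
\end{proof}

Taking $\eta$ small in Lemma \ref{lem:LLN}, we also get
\begin{equation}\label{eq:window}
\Pr\{W(u)\ge0\text{ for all }|u|\le L\}\le\frac{\det G}{\det G_0}+Ce^{-cL},
\end{equation}
with constants that now depend on a lower bound for $G$ in place of $\eta$.

\section{Fr\'echet sample means of i.i.d.\ random variables}\label{sec:iid}

Assume \eqref{eq:assume}, and put
\[
L=L_0\log N,\qquad\varepsilon=L/N,\qquad\delta=\sqrt\varepsilon ,
\]
where $L_0$ is a constant to be fixed in Step 4 below.

\begin{proposition}\label{prop:upper}
Let $b>0$. For large $N$ and all $z$ with $d(z,p)\le b\sqrt{(\log N)/N}$,
\[
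f_N(z)\le\big(1+C_b(\delta\log N+\omega(\delta))\big)\,
N^{n/2}\,\det\Hess F(z)\;\gamma_{\Sigma(z)}\big(\sqrt N\,\nabla F(z)\big).
\]
\end{proposition}

\begin{proof}
Constants may depend on $b$. Write $\phi=\gamma_{\Sigma(z)}(\sqrt N\nabla F(z))$.
Since $|\nabla F(z)|\le Cd(z,p)$, we have $\phi\ge N^{-C}$. Fix $k$ so large that
$N^{n-k}\le N^{-1}\phi$ for all the points $z$ under consideration.

\smallskip\noindent\emph{Step 1: the band of creasing observations.}
Let $\cB$ be the set of points $x=\exp_z((\tau-r)\theta)$ such that
\[
\theta\in\Theta,\qquad\alpha\ge\delta,\qquad
0<s:=\tfrac12\tau\alpha^2r<\varepsilon|a| .
\]
On $\cB$ we have $r\le C\varepsilon/\alpha\le C\delta$. By \eqref{eq:small},
$j(\tau-r,\theta)\le j(\tau,\theta)+Cr\le C\alpha$. Integrating in $r$ and $\theta$
gives
\begin{equation}\label{eq:band}
\mu(\cB)\le C\varepsilon .
\end{equation}
In the other direction, Laplacian comparison gives $\partial_t\log j\le C$ for
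$t\ge c$, so $j(\tau-r,\theta)\ge(1-C\delta)j(\tau,\theta)$. Hence
\[
f(x)\,j(\tau-r,\theta)\ge(f(x_*)-\eta)_+\,j(\tau,\theta),
\qquad\eta:=C(\delta+\omega(\delta)).
\]
In the coordinates $(\theta,s)$ on $\cB$, this says that $\mu\ge\nu^-\otimes ds$,
where
\[
\nu^-=\mathbf 1\{\alpha\ge\delta\}\,\frac{(f(x_*)-\eta)_+}{f(x_*)}\;\nu_z .
\]
The measure $\nu^-$ is finite, and its image under $a$ is symmetric by
\eqref{eq:sym}. By \eqref{eq:small} and the definition of $\nu_z$,
\begin{equation}\label{eq:lost}
\int|a|^2\,d(\nu_z-\nu^-)\le C\eta .
\end{equation}

\smallskip\noindent\emph{Step 2: the other observations act as one quadratic form.}
Let $B$ and $T_\delta$ be as in Lemma \ref{lem:smooth}(c). We have $\|B\|\le C/\delta$
and $N\delta^2=L$. By \eqref{eq:moments}, \eqref{eq:band} and Bernstein's inequality,
there is an event $\mathcal G$, depending only on $x_1,\dots,x_{N-1}$, with
$\Pr(\mathcal G^c)\le N^{-k}$, on which
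\begin{gather*}
\sum_{i<N,\ x_i\notin\cB}B(x_i)\le N\big(H_0(z)+C\delta(\log N)\,I\big),\\
\sum_{i<N}T_\delta(x_i)^3\le CN/\delta,\qquad
\#\{i<N:x_i\in\cB\}\le CL .
\end{gather*}
As $q_z$ is bounded, $\Ez[\mathbf 1_{\mathcal G^c}\detp\bA]\le CN^{n-k}$.

Suppose that $\mathcal G$ holds, that $\sum v_i=0$, and that $z$ minimizes $F_N$. Then
$\sum_i\psi_{x_i}\ge0$. We bound $\psi_{x_i}$ by Lemma \ref{lem:crease} when
$x_i\in\cB$. When $x_i\notin\cB$ we use Lemma \ref{lem:smooth}(c) if $i<N$, and Lemma
\ref{lem:smooth}(a) if $i=N$. For $|w|\le\varepsilon$ the cubic terms total at most
$CN\delta|w|^2$. We obtain
\begin{equation}\label{eq:envelope}
0\le\sum_i\psi_{x_i}(w)\le\frac N2G_0[w,w]-\sum_{x_i\in\cB}\big(\la a_i,w\ra-s_i\big)_+
\qquad(|w|\le\varepsilon),
\end{equation}
where $G_0=H_0(z)+C\delta(\log N)I$ is deterministic.

This inequality has two consequences. Letting $w\to0$ shows that $\bA\le NG_0$, so
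$\detp\bA\le N^n\det G_0$. Putting $w=u/N$ shows that the event
\[
\mathcal E=\Big\{\tfrac12G_0[u,u]\ge\sum_{x_i\in\cB}\big(\la a_i,u\ra-Ns_i\big)_+
\text{ for all }|u|\le L\Big\}
\]
occurs. Let $m$ be the number of observations in $\cB$. We have shown that
\begin{equation}\label{eq:step2}
f_N(z)\le N^n\det G_0\;\Ez\big[\mathbf 1_{\mathcal E}\mathbf 1\{m\le CL\}\big]+CN^{n-k}.
\end{equation}

\smallskip\noindent\emph{Step 3: removing the constraint $\sum v_i=0$.}
The event $\mathcal E$ depends only on the observations in $\cB$. Condition on their
indices and values. The other $N-m$ vectors $\log_zX_i$ are then i.i.d. They are
bounded and have bounded density. By \eqref{eq:band}, their mean is
$-\nabla F(z)+O(\varepsilon)$ and their covariance is $\Sigma(z)+O(\varepsilon)$.

When $m\le CL$, the constraint asks their centered sum to take a value
$y=N\nabla F(z)+O(L)$, and $|y|\le C\sqrt{N\log N}$. By Lemma \ref{lem:LLT}, the
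density at this value is $N^{-n/2}\phi\,(1+O(\delta\log N))$. Hence
\begin{equation}\label{eq:step3}
\Ez\big[\mathbf 1_{\mathcal E}\mathbf 1\{m\le CL\}\big]
\le(1+C\delta\log N)\,N^{-n/2}\phi\,\Pr(\mathcal E).
\end{equation}

\smallskip\noindent\emph{Step 4: comparison with Poisson hyperplanes.}
The observations in $\cB$ can be coupled to agree with a Poisson process of intensity
$N\mu|_\cB$, outside an event of probability at most $N\mu(\cB)^2\le CL^2/N$. Let
$\nu$ be the image of $\nu^-$ under $a$. By Step 1, the image of that Poisson process
under $x\mapsto(a,Ns)$ has intensity at least $\nu\otimes ds$ on $\{0<s<L|a|\}$.
Points outside this region play no role for $|u|\le L$, and deleting points can only
make $\mathcal E$ more likely.

Put $G=G_0-\frac12\int a\otimes a\,d\nu$. By \eqref{eq:hess} and \eqref{eq:lost},
\[
\Hess F(z)\le G\le\Hess F(z)+C(\delta\log N+\omega(\delta))\,I .
\]
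In particular $G\ge\frac12H$ for large $N$. So \eqref{eq:window} applies, with
constants independent of $L_0$, and gives
\[
\Pr(\mathcal E)\le\frac{\det G}{\det G_0}+Ce^{-cL}+CL^2/N .
\]
Fix $L_0$ so that $e^{-cL}\le1/N$. Insert this bound and \eqref{eq:step3} into
\eqref{eq:step2}. The factor $\det G_0$, which is bounded, cancels in the main term,
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z=\exp_p(u/\sqrt N)$. By Lemma \ref{lem:KR},
$g_N(u)\le N^{-n/2}f_N(z)\,(1+O(|u|^2/N))$ almost everywhere. Note that
$\det H\cdot\gamma_\Sigma(Hu)=\gamma_V(u)$, and that
$\Delta_N=\int(g_N-\gamma_V)_+$.

(a) Uniformly for $|u|\le t$, Proposition \ref{prop:F} gives $\Hess F(z)\to H$,
$\Sigma(z)\to\Sigma$ and $\sqrt N\nabla F(z)\to Hu$. By Proposition \ref{prop:upper},
$g_N\le(1+o(1))\gamma_V$ on this ball. Lemma \ref{lem:tail} now gives
$\limsup\Delta_N\le Ce^{-ct^2}$. Let $t\to\infty$.

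(b) If $f$ is Lipschitz, then $\omega(\delta)\le C\delta$. Also $\Hess F(z)-H$ and
$\Sigma(z)-\Sigma$ are $O(|u|/\sqrt N)$, and
$\sqrt N\nabla F(z)=Hu+O(|u|^2/\sqrt N)$. For $|u|\le b\sqrt{\log N}$, these
substitutions change the bound of Proposition \ref{prop:upper} by a factor
$1+O((1+|u|^3)/\sqrt N)$. This proves \eqref{eq:pointwise} for large $N$. The
remaining $N$ are covered by enlarging $C_b$, since each $g_N$ is bounded. Finally,
choose $b$ so that $\Pr\{|U_N|>b\sqrt{\log N}\}\le C/N$, as Lemma \ref{lem:tail}
allows, and integrate \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:KR}, the expected number is the integral of $\Ez[\detp\bA]$ over
$B_{r_0}(p)$. Substitute $z=\exp_p(u/\sqrt N)$. Up to a Jacobian that tends to $1$, the
integrand becomes $N^{n/2}\Ez[\detp(\bA/N)]$. By Lemma \ref{lem:tail} it is dominated
by $Ce^{-c|u|^2}$.

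Fix $u$. Lemma \ref{lem:LLT} gives $N^{n/2}\Ez[1]\to\gamma_\Sigma(Hu)$. By Lemma
\ref{lem:smooth}(b), the forms $A(z,X)$ are uniformly integrable, and
$A(z,x)\to A(p,x)$ for $x\notin\Cut(p)$. So the average of $A(z,X_i)$ over either half
of the sample tends to $H_0(p)$ in probability. By \eqref{eq:half},
\[
N^{n/2}\,\Ez\big[\mathbf 1\{\|\bA/N-H_0(p)\|>\eta\}\big]\to0
\qquad\text{for every }\eta>0 .
\]
The function $\detp$ is continuous, $\detp(\bA/N)$ is bounded, and $H_0(p)\ge H>0$.
Hence the limit of the integral is
\[
\det H_0(p)\int\gamma_\Sigma(Hu)\,du=\frac{\det H_0(p)}{\det H}.
\]
By \eqref{eq:hess}, this exceeds $1$ exactly when $\nu_p\ne0$.
\end{proof}

\begin{remark}
We do not know whether the logarithm in Theorem \ref{thm:main}(b) can be removed from
the bound on $\Delta_N$. We also prove no pointwise lower bound to match
\eqref{eq:pointwise}. The case of singular $H$, in which the sample mean can be smeary
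\cite{HH,EH}, is not treated.
\end{remark}

\section{An application to partial scaling-rotation means}\label{sec:psr}

Suppose that $M$ is the quotient of a complete manifold $\widetilde M$ by a finite
group acting freely and isometrically. By \cite[Theorem 1.2(a)]{GJS}, the equivariant
Fr\'echet means of a sample are the preimages of its Fr\'echet means. So Theorem
\ref{thm:main} describes their law modulo the group.

The motivating example in \cite[Section 9]{GJS} is
$\widetilde M=SO(m)\times\mathrm{Diag}^+(m)$, with the group of even signed
permutations. The map $(U,D)\mapsto UDU^\top$ descends to a smooth proper map
$\bar{\mathcal F}$ from the quotient $M(m)$ onto the positive-definite matrices. It is
a diffeomorphism between open sets of full measure. Thus an absolutely continuous
random matrix has an almost surely unique lift to $M(m)$. It is shown there that,
almost surely, the \emph{partial scaling-rotation means} of a sample are the
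equivariant means of its lifts.

\begin{corollary}
Let i.i.d.\ positive-definite $m\times m$ matrices have a Lipschitz density whose
support is a compact set of positive-definite matrices. Suppose that their lifts to
$M(m)$ satisfy \eqref{eq:assume}. Let $Z_N$ be the image in $M(m)$ of a measurably
chosen partial scaling-rotation mean of the first $N$ matrices. Then the conclusions of
Theorem \ref{thm:main}(b) hold.
\end{corollary}

\begin{proof}
The density of a lift is the given density composed with $\bar{\mathcal F}$, multiplied
by the absolute Jacobian of $\bar{\mathcal F}$. Both factors are locally Lipschitz, and
the first has compact support.
\end{proof}

The distribution is not required to be supported in a small ball.

\appendix
\section{Proofs of some technical results}\label{sec:app}

The proof of Proposition \ref{prop:F} uses an elementary inequality. Let $\beta$ be a
smooth function on $\R^n$ with bounded derivatives. For points $\xi_1,\xi_2,\xi_3$ in a
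bounded set, put $b_i=\beta(\xi_i)$ and
\begin{gather*}
Y_{ij}=\int_0^1\nabla\beta(\xi_i+t(\xi_j-\xi_i))\,dt,\qquad
\mathcal A=|(\xi_2-\xi_1)\wedge(\xi_3-\xi_1)|,\\
R=\sum_{\rm cyclic}(b_1-b_2)^2\big[b_1+b_2-2b_3-Y_{12}\cdot(\xi_1+\xi_2-2\xi_3)\big].
\end{gather*}

\begin{lemma}\label{lem:triangle}
We have $|R|\le C\big(\mathcal A^2+\prod_{i<j}|\xi_i-\xi_j|^2\big)$. If the three points
lie on an ellipsoid whose axes are bounded above and below, then $|R|\le C\mathcal A^2$.
\end{lemma}

\begin{proof}
The function $R$ is smooth and symmetric. It vanishes when two points coincide, because
$Y_{ij}\cdot(\xi_j-\xi_i)=b_j-b_i$. Label the points so that $|\xi_1-\xi_2|$ is the
shortest side, and write $\xi_{1,2}=o\pm v$ and $\xi_3=o+w$. Then $|v|\le|w|$, the other
two sides are at least $\frac23|w|$, and $\mathcal A=2|v\wedge w|$.

Expand in $(v,w)$ at the origin. There are no terms of degree less than four, so
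$R=R_4+R_5+R_6$, where $R_4$ and $R_5$ are homogeneous of degrees $4$ and $5$, and $R_6$
vanishes to sixth order. All three are even in $v$ and vanish at $v=0$. Hence
$|R_6|\le C|v|^2|w|^4$.

Let $\ell=d\beta(o)$ and $D=D^2\beta(o)$. Put $e_1=\xi_2-\xi_3$, and define $e_2,e_3$
cyclically. Using $e_1+e_2+e_3=0$, we find
\[
R_4=\sum_{\rm cyclic}\ell(e_3)^2D[e_1,e_2]=-D[e,e],
\qquad e=\ell(e_1)e_2-\ell(e_2)e_1 .
\]
Since $|e|\le|\ell|\mathcal A$, this gives $|R_4|\le C\mathcal A^2$.

For three points on a line through $o$, the Taylor polynomials of $R$ are symmetric in
the three coordinates along the line and vanish when two coordinates agree. They are
therefore divisible by the squared Vandermonde determinant, which has degree six. So
$R_5=0$ when $v$ is parallel to $w$. As $|\partial_vR_5|\le C|v||w|^3$, we get
\[
|R_5|\le C|v\wedge w|\,|v|\,|w|^2\le C(\mathcal A^2+|v|^2|w|^4).
\]
This proves the first claim. On the unit sphere a triangle has circumradius at most $1$,
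so the product of its sides is at most $2\mathcal A$. The second claim follows by a linear
change of variables.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
\emph{Step 1: a local representation.}
By a partition of unity we may work with $z$ near a point $z_0$ and $x$ near a point
$x_0$. We may assume $z_0\neq x_0$, since $\varphi$ is smooth near the diagonal. Let
$\mathcal Y$ be a small geodesic sphere about $x_0$. For $z$ and $x$ in much smaller
closed balls,
\[
d(z,x)=\min_{y\in\mathcal Y}\big(d(z,y)+d(y,x)\big).
\]
A minimizing $y$ is an interior point of a minimal geodesic from $z$. So the minimizing
pairs $(z,y)$ form a compact set near which $d$ is smooth. Using a cutoff, we replace
$d(z,y)$ by a smooth function $D(z,y)\ge d(z,y)$ that agrees with it near this set. The
minimum is unchanged.

Let $x$ range over a coordinate ball $O$ about $x_0$. If $O$ is small, then
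$y\mapsto\xi(x,y):=\partial_xd(y,x)$ is a diffeomorphism of $\mathcal Y$ onto the
ellipsoid of unit covectors at $x$. For $\lambda\ge1$ put
\[
u=u_\lambda(z,x)=-\frac1\lambda\log\int_{\mathcal Y}e^{-\lambda(D(z,y)+d(y,x))}\,dy,
\qquad I_\lambda(z)=\frac12\int_Ou^2h\,dx,
\]
where $h$ is continuous and compactly supported in $O$. As $\lambda\to\infty$,
$I_\lambda$ tends uniformly to $\int\varphi(z,x)h(x)\,dx$. We bound the derivatives of
$I_\lambda$ uniformly in $\lambda$.

Write $\la\cdot\ra$ for the average over independent points $y_1,y_2,y_3$, each with law
proportional to the integrand above. Subscripts indicate evaluation at $y_i$. The function
$u$ and its first derivatives are bounded, and $\partial_x^2u=O(1)-\lambda\Cov(\xi)$. So
$k=C|x|^2-u$ is convex in $x$, has bounded gradient, and satisfies
$\partial_x^2k\ge\lambda\Cov(\xi)$. The divergence theorem bounds the integral of
$\Delta k$ over the intersection of $O$ with a ball $B_r$. Also
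$\int_O\det(I+\partial_x^2k)\le C$, because $x\mapsto x+\nabla k$ is injective with bounded
image. Since $\la\mathcal A^2\ra$ is six times the second elementary symmetric function of
$\Cov(\xi)$, we conclude that
\begin{equation}\label{eq:sigma}
\int_{O\cap B_r}\lambda\tr\Cov(\xi)\,dx\le Cr^{n-1},\qquad
\int_O\lambda^2\la\mathcal A^2\ra\,dx\le C .
\end{equation}

\smallskip\noindent\emph{Step 2: second and third derivatives.}
Let $z$ move along a coordinate line. Denote derivatives along it by primes, and put
$b(y)=D'(z,y)$. Then
\[
u''=\la b'\ra-\lambda\Var b,\qquad
u'''=\la b''\ra-3\lambda\Cov(b,b')+\tfrac12\lambda^2\big\la(b_1-b_2)^2(b_1+b_2-2b_3)\big\ra .
\]
Both $b$ and $b'$ are Lipschitz functions of $\xi$. With $\Lambda=1+\lambda\tr\Cov(\xi)$ we
therefore have $|u''|\le C\Lambda$, and
\begin{equation}\label{eq:second}
|I_\lambda''|\le C\int|h|\,\Lambda\,dx\le C\sup|h| .
\end{equation}

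Now suppose that $h$ is Lipschitz. Write $b(y)=\beta(x,\xi(x,y))$, with $\beta$ smooth on
$O\times\R^n$ and of bounded derivatives. Define $Y_{12}$ and $R$ from $\beta(x,\cdot)$, and
put $\Xi=(b_1-b_2)^2Y_{12}$. As $b$ does not depend on $x$, both $|\Xi|$ and $|\dv_x\Xi|$ are
at most $C|\xi_1-\xi_2|^2$. Differentiating the weight in $\la\cdot\ra$ gives
\[
\dv_x\la\Xi\ra=\la\dv_x\Xi\ra-\lambda\big\la\Xi\cdot(\xi_1+\xi_2-2\xi_3)\big\ra .
\]
Consequently
\[
u'''=O(\Lambda)+\tfrac16\lambda^2\la R\ra-\tfrac12\lambda\dv_x\la\Xi\ra,
\qquad\lambda|\la\Xi\ra|\le C\Lambda .
\]
Insert this into $I_\lambda'''=\int h\,(uu'''+3u'u'')\,dx$, and integrate the divergence by
parts against the Lipschitz function $hu$. By Lemma \ref{lem:triangle} and
\eqref{eq:sigma}, $I_\lambda'''$ is bounded uniformly in $\lambda$ and in the line. By
polarization, all third derivatives of $I_\lambda$ are uniformly bounded.

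So $F$ is $C^2$, with locally Lipschitz Hessian, when $f$ is Lipschitz. For continuous $f$,
uniform approximation by Lipschitz functions and \eqref{eq:second} show that $F$ is $C^2$.
The formula for $\nabla F$ follows by dominated convergence.

\smallskip\noindent\emph{Step 3: the Hessian formula.}
Fix $z$. The part of $\Cut(z)\setminus\cR_z$ in the support of $f$ is compact. By
\eqref{eq:null}, it is covered by finitely many balls centered on it, with
$\sum r_i^{n-1}$ as small as we like. (For $n=1$ it is empty.) Let $0\le\chi\le1$ be a smooth
function equal to $1$ near this set and supported in the doubled balls. By \eqref{eq:sigma}
and \eqref{eq:second}, the contribution of $\chi f$ to $\Hess F(z)$ is $O(\sum r_i^{n-1})$.

Near the support of $(1-\chi)f$, the function $\varphi$ is locally either smooth or the
minimum of two smooth branches. On $\cR_z$, the $z$-gradients of the branches differ by
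$\pm a$, and their $x$-gradients differ by a vector of length $\tau\alpha$. Differentiating
twice under the integral, we find that $(1-\chi)f$ contributes
\[
\int A(z,x)(1-\chi)f\,d\vol-\int_{\cR_z}\frac{a\otimes a}{\tau\alpha}(1-\chi)f\,d\cH^{n-1}.
\]
Shrink the cover. Dominated convergence applies by Lemma \ref{lem:smooth}(b) and
\eqref{eq:small}, and gives \eqref{eq:hess}.

\smallskip\noindent\emph{Step 4: the covariance.}
In coordinates, the functions $k_x(z)=C|z|^2-\varphi(z,x)$ are convex, and $\E k_X$ is $C^2$.
After mollification in $z$, we have $\E\|D^2k_X\|\le\tr D^2\E k_X\le C$. Integrating along a
segment and removing the mollification gives
$\E|\nabla k_X(z)-\nabla k_X(z')|\le C|z-z'|$. Since these gradients are bounded,
$\Sigma(z)$ is locally Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LLT}]
The bounds on the density and on the support imply that $cI\le\Gamma\le CI$, and that the
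characteristic function satisfies $|\chi(t)|\le\exp(-c\min(|t|^2,1))$ and
$\int|\chi|^2\le C$. Fourier inversion, with a third-order expansion of $\log\chi$ at $0$,
gives $\pi_m\le Cm^{-n/2}$ and the stated estimate at $y=0$.

For general $y$, tilt the centered law exponentially so that its mean is $y/m$. The tilted
law satisfies the same hypotheses with a larger $C_0$, and has covariance
$\Gamma+O(|y|/m)$. Now $\pi_m(y)$ is the density of the tilted sum at its mean, multiplied by
$e^{-m\mathcal I(y/m)}$. Here $\mathcal I(v)=\frac12\Gamma^{-1}[v,v]+O(|v|^3)$ is Cram\'er's
rate function. The estimate follows.
\end{proof}

\end{document}
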